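\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{algo}{Algorithm}

\DeclareMathOperator{\E}{E}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rw}[1]{\mathcal{R}_{#1}^{N}}
\newcommand{\Cost}[1]{\mathcal{C}_{\mathrm{#1}}^{N}}

\begin{document}

\title{A Short Proof that an $\Omega(\log(N)/N)$ Lookahead \\ Bounds Costs in the Overloaded Loss Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\citet{Bray2026} showed that the controller of an overloaded, two-class, $N$-server loss queue can earn within $O(1)$ of the fluid reward by looking $\Omega(\log(N)/N)$ hours ahead. I give a short and elementary proof. I treat the lookahead as a head start that high-paying customers receive in a booking system. When jobs are stacked in the order they are booked, their departures are driven by ordinary Poisson clocks, even though admissions depend on the future. The theorem then follows from the stationary law of Erlang's loss model, the gambler's ruin formula, and a Chernoff bound. The one argument covers both the offline and the finite-lookahead problems. It also gives an explicit bound on the cost, and it shortens the required window by a factor of more than 32.
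\end{abstract}

\section{Introduction}

\citet{Xie2025} determined how much an online controller loses in an overloaded loss network. In the basic case, $N$ servers face high-paying ($H$) and low-paying ($L$) customers, with enough capacity for the first group but not for both. The best online policy falls short of the fluid relaxation by $\Theta(\log N)$ per hour.

\citet{Bray2026} traced this shortfall to uncertainty about the near future. His Theorem 1 states that a controller who knows the entire future comes within $O(1)$ of the fluid reward. His Theorem 2 states that a window of order $\log(N)/N$ does equally well, up to another $O(1)$. These results carry to the loss network a program begun by \citet{Spencer2014} and \citet{Xu2015}, who asked how much future information keeps delay bounded in a heavily loaded single-server queue.\footnote{A later version of Bray's article is titled \emph{The Lookahead Required to Bound Costs in the Overloaded Loss Network is $\Theta(\log(N)/N)$}, which announces that this order is also necessary. I have had access only to the January 2026 text, and all theorem numbers and comparisons refer to it. I do not address necessity.}

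The obstacle is that a forward-looking decision reveals something about the future, so the system is no longer memoryless given its history. Bray meets this obstacle directly. He derives the conditional law of the future given the past decisions, finds regeneration epochs, and bounds the excursions of conditioned random walks under an offline policy. He then transfers the bounds to a finite-lookahead policy by way of two hybrid policies.

My proof uses one policy and never conditions on the history up to a given time. It rests on two observations. First, if jobs are ranked by when the controller commits to them, then the job of rank $k$ can be made to depart when the $k$th of $N$ independent Poisson clocks rings. Second, every rejection points to a specific moment at which the system is full. Consider the most recent rejection. If its moment has passed, then every job since that moment has been accepted, so there are no more idle servers than in a system with no admission control. If its moment lies ahead, then $H$ jobs alone are about to fill every idle server, against the drift, so there are probably few to fill.

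Several ingredients are borrowed. The model, and the division of the cost into idleness and rejected $H$ jobs, follow \citet{Bray2026}. My policy is his Single Short Sensor (SSS) rule, with the sensor moved from level one to level zero, rewritten as a booking procedure. Testing a request against a calendar of earlier bookings is standard in the advance-reservation literature, where \citet{Levi2015} and \citet{Chen2017} also bound blocking probabilities through maxima of Poisson counts. Driving a point process with a Poisson process on a larger space is a classical device \citep[e.g.,][]{Bremaud1996}, and Lemma \ref{l:clocks} is an elementary case of the principle that a Poisson process remains Poisson outside a sequentially explored region \citep[see][]{Zuyev1999}. What I add is the booking order that makes this principle apply, and the two-case comparison above.

\section{Model}

Fix rewards $r_H > r_L > 0$ and positive rates that satisfy
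\[
	\lambda_H < \mu < \lambda_H + \lambda_L .
\]
There are $N$ servers, all idle at time zero. Jobs of type $i \in \{H, L\}$ arrive in a Poisson process of rate $\lambda_i N$. A job can be accepted only when it arrives, and only if a server is idle. The $j$th \emph{accepted} job of type $i$ pays $r_i$ and holds a server, without interruption, for $S_i(j)/\mu$ hours. The $S_i(j)$ are Exp(1) random variables. These variables and the two arrival processes are mutually independent.

Let $H(s,t]$ be the number of $H$ arrivals in the interval $(s,t]$. Under a given policy $\pi$, let $K_i(T)$ be the number of type-$i$ jobs accepted by time $T$, let $J(T) \equiv H(0,T] - K_H(T)$ be the number of $H$ jobs rejected, and let $Y(t)$ be the number of idle servers, taken to be right-continuous. The policy earns
\[
	\Rw{\pi} \equiv \liminf_{T \to \infty} \frac{1}{T} \E\big(r_H K_H(T) + r_L K_L(T)\big).
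\]

Let $\Rw{\mathrm{on}} \le \Rw{W} \le \Rw{\mathrm{off}}$ be the suprema of this reward over three classes of policies. An online policy knows only the past. A policy with lookahead $W$ also knows, at time $t$, the arrival and service times that resolve by time $t + W$. (As in Bray's SSS rule, this includes the completions of $H$ jobs that both start and finish within the window.) An offline policy knows all arrival times and all the $S_i(j)$ from the outset. The fluid benchmark is
\[
	\Rw{\mathrm{fluid}} \equiv N r_H \lambda_H + N r_L (\mu - \lambda_H).
\]
\citet{Bray2026} divides the online regret into the costs of volatility, long-run uncertainty, and short-run uncertainty:
\[
	\Cost{vol} \equiv \Rw{\mathrm{fluid}} - \Rw{\mathrm{off}}, \qquad
	\Cost{long} \equiv \Rw{\mathrm{off}} - \Rw{W}, \qquad
	\Cost{short} \equiv \Rw{W} - \Rw{\mathrm{on}} .
\]
For this model, the result of \citet{Xie2025} reads
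\begin{equation}
	\Cost{vol} + \Cost{long} + \Cost{short} = \Rw{\mathrm{fluid}} - \Rw{\mathrm{on}} = \Theta(\log N) \quad \text{as } N \to \infty. \label{eq:xie}
\end{equation}
I use \eqref{eq:xie} only in Corollary \ref{cor:log}.

\section{Results}

Throughout, define the window
\[
	w \equiv \frac{1}{(\sqrt{\mu} - \sqrt{\lambda_H})^2} \, \frac{\log N}{N}.
\]

\begin{thm}[Bounded cost with lookahead]\label{thm:main}
	A lookahead of $w$ hours brings the controller within a constant of the fluid reward: if $W \ge w$, then $\Cost{vol}$ and $\Cost{long}$ are nonnegative and, as $N \to \infty$,
	\[
		\Cost{vol} + \Cost{long}
		\le r_L \mu \Big( \frac{\mu}{\lambda_H + \lambda_L - \mu} + \frac{\lambda_H}{\mu - \lambda_H} \Big) + (r_H - r_L)\sqrt{\lambda_H \mu} + o(1).
	\]
\end{thm}

This contains both of Bray's theorems, because the coefficient in $w$ is less than $1/32$ of his coefficient,
\[
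	c_B \equiv \frac{8(7\lambda_H+\mu)(\lambda_H+\mu)(\lambda_H+\lambda_L+\mu)^2}{\lambda_H(\mu-\lambda_H)^2(\lambda_H+\lambda_L-\mu)^2}.
\]

\begin{corollary}[Bray's Theorems 1 and 2]\label{cor:bray}
	The costs of volatility and long-run uncertainty are bounded: $\Cost{vol} = O(1)$, and $\Cost{long} = O(1)$ whenever $W \ge c_B \log(N)/N$.
\end{corollary}

\begin{corollary}[Source of the logarithmic regret]\label{cor:log}
	Short-run uncertainty accounts for the online regret: $\Cost{long} + \Cost{short} = \Theta(\log N)$, and $\Cost{short} = \Theta(\log N)$ whenever $W \ge w$.
\end{corollary}

Note that $w$ does not involve $\lambda_L$, whereas $c_B$ diverges as $\lambda_H + \lambda_L$ falls to $\mu$.

\section{Bounding Volatility and Long-Run Uncertainty Costs}

\subsection{Algorithm}\label{s:algorithm}

The Head Start (HS) algorithm lets $H$ jobs book $w$ hours before they arrive, and otherwise treats the two types alike. It maintains a \emph{calendar} $C$, where $C(t)$ is the number of jobs booked so far whose service interval contains $t$.

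\begin{algo}[Head Start]
	Give a job with arrival time $a$ the \emph{request time} $u = a - w$ if it has type $H$, and $u = a$ if it has type $L$. Start with $C \equiv 0$, and process the jobs in order of request time (handling those with $u < 0$ at time zero):
	\begin{enumerate}
		\item If $C(t) = N$ for some $t \ge a$, reject the job.
		\item Otherwise \emph{book} the job, that is, commit to accepting it at time $a$. Give it the next unused service time of its type, and add one to $C$ on its service interval $[a, d)$.
	\end{enumerate}
\end{algo}

Jobs of the same type are booked in order of arrival, so they receive the service times that the model prescribes. The calendar only grows, never exceeds $N$, and eventually equals $N - Y$ on any bounded interval. Hence the policy is feasible.

The policy also needs only $w$ hours of lookahead. When a request with time $u$ is processed, every job already booked has arrival time at most $u + w$, so $C$ is nonincreasing on $[u + w, \infty)$. Thus
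\begin{equation}
	\text{the job is rejected} \iff C(v) = N \text{ for some } v \in [a, u + w]. \label{eq:test}
\end{equation}
This test involves only those arrivals and completions of booked jobs that occur by time $u + w \le a + w$. Consequently, $\Rw{\mathrm{HS}} \le \Rw{W}$ for all $W \ge w$.

\subsection{System Dynamics}

Two lemmas describe the system under HS. The first says that departures can be generated just as they would be under an online policy.

\begin{lemma}[Poisson clocks]\label{l:clocks}
	The HS system can be constructed, without changing its law, from the arrival processes and $N$ independent rate-$\mu$ Poisson processes, called clocks $1, \ldots, N$. The clocks are independent of the arrivals. One job departs at time $t$ if a clock with index $k \le N - Y(t-)$ rings at $t$, and there are no other departures.
\end{lemma}

The idea is to lay each newly booked job on top of the calendar, and to end it when the clock at its current height rings. Earlier decisions may have looked ahead in time, but they never looked above the calendar.

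I use this construction from now on. Almost surely, no two arrivals or rings coincide. The process $Y$ still depends on the future of the clocks, but this does no harm, as I will only compare sample paths. Define
\[
	m \equiv \lceil N^{2/3} \rceil,
\]
and let $P(s,t]$ count the rings of clocks $1, \ldots, N - m$ in $(s,t]$. Then $P$ is a Poisson process of rate $\mu(N - m)$, independent of the arrivals.

\begin{lemma}[Consequence of a rejection]\label{l:reject}
	If HS rejects a job with request time $u$ and arrival time $a$, then there is a time $v \in [a, u + w]$ such that $Y(v) = 0$ and, for every $s \ge 0$ in $[u, v]$,
	\[
		H(s,v] > m \qquad \text{or} \qquad Y(s) \le H(s,v] - P(s,v].
	\]
\end{lemma}

The first alternative is negligible. The number of $H$ arrivals in a fixed window of length $w$ is a Poisson variable $G$ with mean $\lambda_H N w = O(\log N)$, so
\begin{equation}
	\Pr(G \ge m) \le \E(G^2)/m^2 = O\big(N^{-4/3} \log^2 N\big) = o(1/N). \label{eq:crowd}
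\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

The theorem follows from an accounting identity and a bound on each of its two terms.

\begin{lemma}[Performance gap]\label{l:gap}
	Every policy $\pi$, even an offline one, loses reward only through idle servers and rejected $H$ jobs:
	\[
		\Rw{\mathrm{fluid}} - \Rw{\pi} = \limsup_{T \to \infty} \frac{1}{T} \E\Big( r_L \mu \int_0^T Y(t)\,dt + (r_H - r_L) J(T) \Big).
	\]
\end{lemma}

\begin{proposition}[Bounded idleness]\label{p:idle}
	Under HS, the mean number of idle servers stays bounded as $N \to \infty$:
	\[
		\limsup_{t \to \infty} \E Y(t) \le \frac{\mu}{\lambda_H + \lambda_L - \mu} + \frac{\lambda_H}{\mu - \lambda_H} + o(1).
	\]
\end{proposition}

\begin{proposition}[Bounded rejection rate]\label{p:reject}
	Under HS, the hourly number of rejected $H$ jobs stays bounded as $N \to \infty$:
	\[
		\limsup_{T \to \infty} \E J(T)/T \le \sqrt{\lambda_H \mu} + o(1).
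	\]
\end{proposition}

The right side in Lemma \ref{l:gap} is nonnegative, so for $W \ge w$ we have
\[
	\Rw{\mathrm{HS}} \le \Rw{W} \le \Rw{\mathrm{off}} \le \Rw{\mathrm{fluid}}.
\]
Hence $\Cost{vol}$ and $\Cost{long}$ are nonnegative, and their sum is at most $\Rw{\mathrm{fluid}} - \Rw{\mathrm{HS}}$. Substituting the two propositions into Lemma \ref{l:gap} proves Theorem \ref{thm:main}. The appendix proves the lemmas, propositions, and corollaries.

\section{Conclusion}

Lookahead destroys memorylessness when the system is read in order of time, but not when it is read in order of booking. Once the departures are written in terms of Poisson clocks, each term in Theorem \ref{thm:main} has a simple origin. The first is the idleness that an overloaded Erlang system would have anyway. The second is the idleness of servers held for $H$ jobs that are already in view. The third comes from windows in which $H$ arrivals keep pace with departures, and $w$ is chosen to give such a window probability $O(1/N)$. Only this last term calls for a long window. I do not claim that the coefficient in $w$ is the smallest possible.

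\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{l:clocks}]
	HS reads a job's service time only after booking the job, and takes it from an unused entry of $S_H$ or $S_L$. So each newly booked job has an exponential service time of rate $\mu$, independent of all arrivals and of the service times of the jobs booked before it. This property determines the law of the system. It therefore suffices to generate service times with the same property from the clocks.

	Condition on the arrivals, and view the rings as a Poisson process on $(0,\infty) \times \{1, \ldots, N\}$. When a job with arrival time $a$ is booked, let $C$ be the calendar just before the booking. Let the job's departure time $d$ be the time of the first ring on its \emph{track},
	\[
		\Gamma \equiv \{ (t,\, C(t-) + 1) : t > a \}.
	\]
	The booking test ensures that $C(t-) + 1 \le N$ along the track.

	I claim that, given the service times assigned so far, the rings in the region above the calendar,
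	\[
		U \equiv \{ (t,k) : k > C(t-) \},
	\]
	still form a rate-$\mu$ Poisson process. This is true before the first booking. Suppose it is true before a given booking. The service times assigned so far determine $C$ and the next job to be booked, and hence determine $\Gamma$. This track lies in $U$, consists of finitely many segments, and has one point for each $t > a$. So the times of the rings on $\Gamma$ form a rate-$\mu$ Poisson process on $(a, \infty)$, independent of the rings in $U \setminus \Gamma$. It follows that $d - a$ is exponential with rate $\mu$, whatever the arrivals and earlier service times. It also follows that, given $d$, the rings on $\Gamma$ after time $d$ and the rings in $U \setminus \Gamma$ together form a rate-$\mu$ Poisson process. These two sets make up the region above the new calendar, $C + \ind_{[a,d)}$. This proves the claim by induction, and shows that the service times have the required property.

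	Finally, fix $t$, and list the $N - Y(t-)$ accepted jobs with $a < t \le d$ in order of booking. The $k$th of them was booked when $C(t-) = k - 1$. Its track thus passes through $(t,k)$, so it departs at $t$ exactly when clock $k$ rings at $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reject}]
	By \eqref{eq:test}, the rejected job finds $C(v) = N$ for some $v \in [a, u + w]$. The calendar keeps this value at $v$ forever. Hence $Y(v) = 0$, and every $L$ job that arrives in $(u, v]$ is rejected, since its request is processed later. Let $D(t,v]$ count the departures in $(t,v]$. As only $H$ jobs enter service during $(s,v]$, we have
	\begin{equation}
		Y(t) = Y(t) - Y(v) \le H(t,v] - D(t,v] \quad \text{for all } t \in [s,v]. \label{eq:balance}
	\end{equation}
	Suppose that $H(s,v] \le m$. Then \eqref{eq:balance} gives $Y \le m$ throughout $[s,v]$. By Lemma \ref{l:clocks}, every ring of the first $N - m$ clocks in $(s,v]$ is then a departure, so $D(s,v] \ge P(s,v]$. Now set $t = s$ in \eqref{eq:balance}.
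\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gap}]
	Fix $N$, and let $n$ be the total number of arrivals by time $T$. The work accepted by then is $\sum_i \sum_{j \le K_i(T)} S_i(j)$, and the work performed is $\mu \int_0^T (N - Y(t))\,dt$. They differ by the unfinished parts of at most $N$ jobs. Therefore
	\[
		\Big| K_H(T) + K_L(T) - \mu \int_0^T (N - Y(t))\,dt \Big|
		\le \sum_{i \in \{H,L\}} \Big( \max_{k \le n} \Big| \sum_{j \le k} (S_i(j) - 1) \Big| + N \max_{j \le n} S_i(j) \Big).
	\]
	By the strong law of large numbers, the right side is almost surely $o(n)$, and hence $o(T)$. The left side divided by $T$ is at most $n/T + \mu N$, which is bounded in $L^2$ for $T \ge 1$. By uniform integrability, the left side has expectation $o(T)$. Taking expectations in the identity
	\[
		r_H K_H(T) + r_L K_L(T) = r_L \big(K_H(T) + K_L(T)\big) + (r_H - r_L)\big(H(0,T] - J(T)\big)
	\]
	now shows that the expected reward through time $T$ is
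	\[
		\big( r_L \mu N + (r_H - r_L) \lambda_H N \big) T - \E\Big( r_L \mu \int_0^T Y(t)\,dt + (r_H - r_L) J(T) \Big) + o(T).
	\]
	The first term is $\Rw{\mathrm{fluid}} T$. Divide by $T$ and take the lower limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:idle}]
	Let $Y^*$ be the number of idle servers in a system with no admission control, driven by the same arrivals and clocks. That is, $Y^*(0) = N$, each arrival lowers $Y^*$ by one unless it is zero, and a ring of clock $k$ at time $t$ raises it by one if $k \le N - Y^*(t-)$. Also define
	\[
		M(t) \equiv \sup_{v \ge t} \big( H(t,v] - P(t,v] \big) \ge 0.
	\]
	I claim that, for every $t \ge 0$,
	\begin{equation}
		Y(t) \le Y^*(t) + M(t) + N \ind\{ H(t, t + w] > m \}. \label{eq:key}
	\end{equation}
	To see this, take the last rejected job to arrive in $[0,t]$, and let $v$ be the time that Lemma \ref{l:reject} provides for it. If there is no such job, set $v = 0$.
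	\begin{itemize}
		\item Suppose that $v > t$. Then $u \le t < v \le t + w$, so Lemma \ref{l:reject} applies with $s = t$. It gives $H(t, t + w] > m$ or $Y(t) \le M(t)$. Either one implies \eqref{eq:key}.
		\item Suppose that $v \le t$. Then $Y(v) \le Y^*(v)$, because either $Y(v) = 0$ or $v = 0$. Further, HS accepts every job that arrives in $(v,t]$. Each such arrival lowers $Y$ by one and $Y^*$ by at most one. Each ring raises each process by zero or one, and moves them identically when they are equal, by Lemma \ref{l:clocks}. So the inequality persists, and $Y(t) \le Y^*(t)$.
	\end{itemize}

	It remains to take expectations in \eqref{eq:key}. First, $Y^*$ is a birth--death chain on $\{0, \ldots, N\}$, with upward rate $\mu(N - y)$ in state $y$ and downward rate $(\lambda_H + \lambda_L)N$. Its stationary probabilities satisfy $p_{y+1} \le \beta p_y$, where $\beta \equiv \mu/(\lambda_H + \lambda_L) < 1$. Its stationary mean thus satisfies $\bar{y} = \sum_{y \ge 0} (y+1) p_{y+1} \le \beta(\bar{y} + 1)$, which gives
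	\[
		\lim_{t \to \infty} \E Y^*(t) = \bar{y} \le \frac{\beta}{1 - \beta} = \frac{\mu}{\lambda_H + \lambda_L - \mu}.
	\]
	Second, $M(t)$ is the maximum of a random walk that steps up at rate $\lambda_H N$ and down at rate $\mu(N - m)$. The ratio $\rho$ of these rates tends to $\lambda_H/\mu < 1$. For large $N$, the gambler's ruin formula gives $\Pr(M(t) \ge k) = \rho^k$, so
	\[
		\E M(t) = \frac{\rho}{1 - \rho} = \frac{\lambda_H}{\mu - \lambda_H} + o(1).
	\]
	Third, the last term of \eqref{eq:key} has expectation $o(1)$, by \eqref{eq:crowd}. Neither $o(1)$ term depends on $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reject}]
	Suppose that an $H$ job with arrival time $a > w$ is rejected. Its request time is $u = a - w$, so the time $v$ in Lemma \ref{l:reject} must be $a$. Taking $s = a - w$ and using $Y(s) \ge 0$ gives
	\begin{equation}
		H(a - w, a] > m \qquad \text{or} \qquad H(a - w, a] \ge P(a - w, a]. \label{eq:bad}
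	\end{equation}
	This condition involves only the Poisson processes $H$ and $P$, and not the policy. The expected number of $H$ arrivals in $(w,T]$ that satisfy it equals $\lambda_H N (T - w)$ times the probability that it holds when an extra $H$ arrival is inserted at a fixed time $a$ (this is the Mecke equation; \citealp[Theorem 4.1]{Last2017}). The arrivals in $[0,w]$ do not affect the long-run rate. Hence
	\[
		\limsup_{T \to \infty} \E J(T)/T \le \lambda_H N \big( \Pr(G + 1 > m) + \Pr(G + 1 \ge F) \big),
	\]
	where $G$ and $F$ are independent Poisson variables with means $\lambda_H N w$ and $\mu(N - m)w$.

	The first probability is $o(1/N)$, by \eqref{eq:crowd}. For the second, set $z \equiv \sqrt{\mu/\lambda_H} > 1$ and apply Markov's inequality:
	\begin{align*}
		\Pr(G + 1 \ge F) \le \E\big(z^{G + 1 - F}\big)
		& = z \exp\big( \lambda_H N w (z - 1) - \mu (N - m) w (1 - 1/z) \big) \\
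		& \le z \exp\big( -N w (\sqrt{\mu} - \sqrt{\lambda_H})^2 + \mu m w \big) \\
		& = z e^{\mu m w}/N.
	\end{align*}
	The result follows, since $m w \to 0$ and $\lambda_H z = \sqrt{\lambda_H \mu}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bray}]
	The cost $\Cost{vol}$ does not depend on $W$, so Theorem \ref{thm:main} with $W = w$ bounds it. Next, since $7\lambda_H + \mu > 8\lambda_H$ and $2(\lambda_H + \mu) \ge (\sqrt{\mu} + \sqrt{\lambda_H})^2$, we have
	\[
		c_B > \frac{64(\lambda_H + \mu)}{(\mu - \lambda_H)^2} \ge \frac{32}{(\sqrt{\mu} - \sqrt{\lambda_H})^2}.
	\]
	So $W \ge c_B \log(N)/N$ implies $W \ge w$, and Theorem \ref{thm:main} bounds $\Cost{long}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
	Subtract the costs bounded in Theorem \ref{thm:main} from \eqref{eq:xie}.
\end{proof}

\end{document}
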